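# The Spectrum of Scar States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scar states are the probe states near an unstable periodic orbit whose overlaps with chaotic wavefunctions are uncorrelated and have the largest variances. We determine all of these variances to leading order, in every part of the spectrum, for nonlinear quantum maps with any number of degrees of freedom. The result holds up to neighbourhoods of classical size. The largest Lyapunov exponent fixes the greatest variance, and the sum of the exponents fixes the rest. For linearised dynamics in one degree of freedom we find each leading variance with vanishing error, as an eigenvalue of an explicit matrix. This solution shows that scar states do not converge to individual hyperbolic stationary states, and that their variances contain a term periodic in the logarithm of the truncation dimension.

## 1 Introduction

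For a classically chaotic system, random matrix theory (RMT) [1] predicts that all probe states are alike: their overlaps with eigenstates should have the same variance throughout the spectrum. Scarring [2] is the best known exception. A wavepacket on an unstable periodic orbit has short-time recurrences, which raise the variance in the *scarred* parts of the spectrum and lower it in the *antiscarred* parts [3]. Creagh, Lee and Whelan [4] extended this description to a basis of oscillator states, whose overlaps at eigenangle $\theta$ have a covariance given by an *envelope matrix* $C(\theta)$.

Lee and Creagh [5] truncated this matrix at oscillator level $M$. They called its eigenvectors *scar states*, and its eigenvalues $s_0(\theta)\ge s_1(\theta)\ge\cdots$ are the corresponding variances in RMT units. They evaluated one of these,

$$s_0(0)\simeq\frac1\rho\log (M/4)+\text{const},\tag{1}$$

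for linearised dynamics in one degree of freedom, in the limit of small stability exponent $\rho$. They expected a similar divergence for the others. They also argued formally that each scar state tends to one of the hyperbolic stationary states of [6], and noted that the linearisation limits the size of $M$.

Related states have been built by averaging an evolving wavepacket over time [7–10]. Eswarathasan and Nonnenmacher [11] made this construction rigorous for nonlinear systems with one unstable direction, remarking that the optimised constants would probably be lost in higher dimensions. For $d$ unstable directions with exponents $\lambda_1\ge\dots\ge\lambda_d$ and sum $\Lambda$, the dispersion estimate of Nonnenmacher and Zworski [12] bounds the lifetime of a state near the orbit by about $d\log(1/\hbar)/\Lambda$. A logarithmic loss of this kind is known to be unavoidable [13]. Short-lived states of open maps have been counted by their classical escape times [14]. None of these works gives the spectrum of the envelope matrix.

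In this paper we find that spectrum. For a nonlinear map, and for truncations up to $M\sim1/\hbar$, we show that

$$s_i(\theta)=\min\left\{\frac{\log M}{\lambda_1},\ \frac1\Lambda\log\frac{M^d}{i+1}\right\}+o(\log M)\tag{2}$$

uniformly in $i$ and $\theta$. The first term comes from a sharp lifetime estimate, which is shorter than that of [12] unless all the exponents are equal. In the setting of [5] we go further and reduce the error to $o(1)$, for each fixed $i$ and all $\theta$, $\rho$ and oscillator bases.

Section 2 defines the envelope matrix for a nonlinear map and reduces (2) to three estimates, which are proved in Section 3. Section 4 gives the solution in one degree of freedom. Two calculations needed there are placed in appendices.

## 2 The envelope matrix of a nonlinear map

### 2.1 Definition and meaning

Let $\kappa$ be a smooth canonical map with a fixed point at the origin of a $2d$-dimensional phase space. A longer periodic orbit is treated by iterating the map. We assume that the linearisation $S$ has no eigenvalue on the unit circle, and we write $e^{\lambda_1}\ge\dots\ge e^{\lambda_d}>1$ for the moduli of its expanding eigenvalues. Resonances, complex eigenvalues and Jordan blocks are all allowed.

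The quantum map $U$ is unitary. Near the origin it is a semiclassical Fourier integral operator associated with $\kappa$, that is, it has the Van Vleck form with a smooth amplitude. If phase space is compact, we identify states near the origin with states in $L^2(\mathbb R^d)$, which introduces errors $O(\hbar^\infty)$.

Fix a harmonic oscillator centred at the origin, and let $P$ project onto its states with at most $M$ quanta in total. Its coherent states $|z\rangle$ quantise a function $a$ as

$$T(a)=\int a(z)\,|z\rangle\langle z|\,\frac{dz}{(2\pi\hbar)^d}.$$

The envelope should retain only trajectories which stay near the orbit. Choose a smooth function $0\le f\le1$, equal to one near the origin and supported in a small fixed neighbourhood $V$. Put $X=T(f)$ and $A=XU$, and define

$$C(\theta)=1+\sum_{t\ge1}\left(e^{i\theta t}A^t+e^{-i\theta t}A^{\dagger t}\right).\tag{3}$$

We will see that the series converges. The scar states and variances are the eigenvectors and eigenvalues of $PC(\theta)P$ on the range of $P$. If $\kappa$ is linear and $X$ is replaced by the identity, this is the matrix of [5]. We call that the *linear case*.

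The operator (3) is an exact covariance of true eigenstates. To see this, suppose that the Hilbert space is finite-dimensional and consider

$$U_\zeta=(X+\zeta)(1+\zeta X)^{-1}U,$$

with the prefactor taken to be one on the kernel of $1-X$. For $|\zeta|=1$ this map is unitary. The prefactor equals one near the orbit and equals the constant phase $\zeta$ outside $V$, so the classical map is unchanged. Since $U_\zeta^t$ is analytic in the closed disc for $t\ge0$, its average over the circle is its value $A^t$ at $\zeta=0$. If $U_\zeta\psi_n=e^{-i\theta_n}\psi_n$, it follows that

$$\Big\langle 2\pi\sum_n\delta(\theta-\theta_n)\,|\psi_n\rangle\langle\psi_n|\Big\rangle_\zeta=C(\theta).\tag{4}$$

This is the familiar device of spectral averaging [15]. The Gaussian hypothesis of [4, 5] is not used here or below.

### 2.2 The spectrum of scar variances

**Result 1.** *Fix $\gamma>0$ and a sufficiently small $c_0>0$. As $\hbar\to0$, equation (2) holds uniformly in $\theta$, in $0\le i<\operatorname{rank}P$, and in $\hbar^{-\gamma}\le M\le c_0/\hbar$. For each $\epsilon>0$ the error is $O(1)$ in the range $i\ge M^{d-\Lambda/\lambda_1+\epsilon}$. The same statements hold in the linear case as $M\to\infty$.*

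Thus logarithmic growth continues until the probe region reaches classical size, and it has the same rate in scarred and antiscarred regions. If the exponents are unequal, about $M^{d-\Lambda/\lambda_1}$ scar states share the greatest variance to leading order.

Write $L=\log M$, and call an operator or vector *negligible* if its norm is $O(M^{-\infty})$. We show in Section 3.1 that $X$ can be replaced by a cutoff comparable in size to the probe region, with a negligible change in $PC(\theta)P$. For this cutoff and any fixed $\epsilon>0$ we then prove the following.

**(I)** $\|A^t\|\to0$ for $t\ge(1+\epsilon)L/\lambda_1$.

**(II)** For $1\le t\le(1-\epsilon)L/\lambda_1$, the operator $A^t$ differs negligibly from one of rank at most $CM^de^{-\Lambda t}$.

**(III)** For the same $t$ and every $\theta$, at least $cM^de^{-\Lambda t}$ of the variances exceed $t$.

Let us first see how these give the result. By (I), $A$ has spectral radius less than one. With $\mathcal R=(1-e^{i\theta}A)^{-1}$ and $\Delta=(1-A^\dagger A)^{1/2}$ we have

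$$C(\theta)=\mathcal R+\mathcal R^\dagger-1=(\Delta\mathcal R)^\dagger\Delta\mathcal R,\qquad 
\mathcal R=\sum_{j<t}e^{i\theta j}A^j+e^{i\theta t}\mathcal RA^t .$$

The sum $\sum_{j<t}\|\Delta A^j\psi\|^2$ telescopes and is at most $\|\psi\|^2$. The Cauchy–Schwarz inequality therefore gives

$$\langle\psi|C(\theta)|\psi\rangle^{1/2}\le\sqrt t\,\|\psi\|+\|C(\theta)\|^{1/2}\,\|A^t\psi\|.\tag{5}$$

Taking the supremum over unit vectors and using (I), we find

$$s_0(\theta)\le\|C(\theta)\|\le(1+o(1))L/\lambda_1.\tag{6}$$

Now let $i\ge M^{d-\Lambda/\lambda_1+\epsilon}$ and put $t_i=\Lambda^{-1}\log(M^d/(i+1))$, so that $t_i\le(1/\lambda_1-\epsilon/\Lambda)L$. Choose an integer $t$ exceeding $t_i$ by a large constant. By (II), $A^t$ is negligible on a subspace of codimension at most $i$. The minimax principle and (5) give $s_i\le t_i+O(1)$.

Choosing $t$ below $t_i$ by a large constant, (III) gives $s_i\ge t_i-O(1)$. This bound is trivial if there is no such $t\ge1$. For smaller $i$, monotonicity in $i$ places $s_i$ between $(1/\lambda_1-\epsilon/\Lambda)L-O(1)$ and the bound (6). Since $\epsilon$ is arbitrary, (2) follows.

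## 3 Lifetimes near the periodic orbit

### 3.1 Localisation on pseudo-orbits

Rescale phase space by $\mu=(M\hbar)^{1/2}$. This replaces $\hbar$ by $h=1/M$ and $\kappa(z)$ by $\kappa(\mu z)/\mu$, and the probe region becomes a fixed ellipsoid. On bounded sets the rescaled maps, and the phases and amplitudes of their quantisations, have derivatives bounded uniformly in $\mu$. All constants below are therefore uniform.

We use three standard facts. The first is that, for $z\in V$ and every $n$,

$$|\langle z'|U|z\rangle|\le C_n\left(1+|z'-\kappa(z)|/\sqrt h\right)^{-n},\tag{7}$$

with corresponding bounds for $U^{-1}$ and the identity [16].

The second is the semiclassical calculus [17]. For smooth functions supported near the origin,

$$\begin{aligned}T(a)T(b)&=T(ab)+O(h),\\ [T(a),T(b)]&=ihT(\{a,b\})+O(h^2),\\ U^\dagger T(a)U&=T(a\circ\kappa)+O(h).\end{aligned}\tag{8}$$

If one function varies on the scale $h^\eta$, with $\eta<1/2$, the first formula holds with error $O(h^{1-2\eta})$.

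The third is the volume lemma of Bowen and Ruelle [18]. The points which remain for $t$ steps in a sufficiently small ball about a hyperbolic fixed point occupy a volume between two constant multiples of $e^{-\Lambda t}$. The constants depend only on the ball, on $S$ and on bounds for the second derivatives. After rescaling, this applies to any fixed ball once $c_0$ is small enough.

Fix $\delta=h^b$ with $0<b<1/2$. We call $z_0,\dots,z_t$ a *pseudo-orbit* if $\|z_{j+1}-\kappa(z_j)\|\le\delta$. By (7) and Schur's test, deleting the part of the kernel with $\|z'-\kappa(z)\|>\delta$ has a negligible effect. Doing so in every factor gives the following rule.

**(L)** A product $T(a_t)U\cdots UT(a_0)$, with $|a_j|\le1$, supports in $V$ and $t\le M$, is negligible unless some pseudo-orbit has $z_j\in\operatorname{supp}a_j$ for all $j$.

Likewise $T(a)T(b)$ is negligible if the supports are more than $\delta$ apart. Say that a state is *localised* on a set if its Husimi function has negligible weight outside it. Then $U^{\pm1}$ takes such a state to one localised within $\delta$ of the image of the set.

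We next describe the pseudo-orbits. Write $z=(x,\xi)$ in unstable and stable components, and let $\|z\|=\max(|x|,|\xi|)$, with norms in which $S$ strictly expands $x$ and contracts $\xi$. If $V$ is small, there is a $q<1$ such that

$$\|z_j\|\le q\max(\|z_{j-1}\|,\|z_{j+1}\|)+C\delta.\tag{9}$$

Indeed, the next point is larger when $x_j$ dominates, and the previous point is larger when $\xi_j$ dominates. The right side of the next inequality is a supersolution of (9) for a suitable $C$, so

$$\|z_j\|\le\max(q^j\|z_0\|,\,q^{t-j}\|z_t\|)+C\delta.\tag{10}$$

Applying (9) at the point of largest norm also shows that a *closed* pseudo-orbit lies within $C\delta$ of the origin. These statements hold for any step error $\delta$.

Let $B_r$ be the ball of radius $r$ in this norm. Choose $r$ and $R$ so that the probe ellipsoid contains $B_{2r}$ and lies in $B_{R-1}$. The number of quanta in $|z\rangle$ has a Poisson distribution. Hence, up to negligible errors, $P$ annihilates states localised outside $B_R$ and preserves states localised a fixed distance inside the ellipsoid.

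By (10), a pseudo-orbit in $V$ with both ends in $B_R$ stays in $B_{R+1}$. Take $c_0$ so small that $f=1$ on $B_{R+2}$. By (L), in $PA^tP$ with $t\le M$ we may replace $f$ by a fixed cutoff which equals one on $B_{R+1}$ and is supported in $B_{R+2}$.

The terms with $t>M$ have a negligible sum for either cutoff. The proof of (I) below applies to both, with $\mu=1$ for the original one, and gives $\|A^t\|\le1/2$ for some $t=O(L)$. In the linear case with $X=1$ we use instead $\|PU^tP\|\le M^Ce^{-\Lambda t/2}$. This holds because the kernel of $U^t$ from the $\xi$ to the $x$ representation has modulus $(2\pi h)^{-d/2}e^{-\Lambda t/2}$. From now on $f$, $X$ and $A$ refer to the new cutoff.

### 3.2 The longest lifetime

We now prove (I). A state which survives for a long time must be narrow in the fastest expanding direction and, having come from the distant past, also in the fastest contracting direction. We show that these requirements conflict with the uncertainty principle.

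Put $t_0=\lceil\epsilon L\rceil$ and $\delta=h^{1/4}$. Choose $0<\eta<1/8$ so that $q^{t_0}=o(h^\eta)$, and define

$$Y=T\big(f(z/h^\eta)\big),\qquad \tilde A=YU.$$

By (10), a pseudo-orbit is within $o(h^\eta)$ of the origin except during its first and last $t_0$ steps. Rule (L) then shows that, for $k=O(L)$,

$$A^{2t_0+2k}=A^{t_0}\tilde A^{2k}A^{t_0}+\text{negligible}.\tag{11}$$

To measure the two widths we use polynomials, as in the theory of normal forms. Fix $n\ge1/\eta$ and consider the real polynomials of degree at most $n$ which vanish at the origin. Composition with $\kappa$, followed by Taylor truncation, is an invertible linear map of this space. Let $\mathcal P_\pm$ be its spectral subspaces for eigenvalues of modulus $e^{\pm\lambda_1}$.

Taking linear parts intertwines this map with composition by $S$ on linear functions. The linear parts of $\mathcal P_\pm$ therefore fill the corresponding spectral subspaces of linear functions. Since $S$ is symplectic, those two subspaces are dual under the Poisson bracket. We can thus choose $g_\pm\in\mathcal P_\pm$ with

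$$\{g_+,g_-\}(0)=1.$$

We make this choice before rescaling and then use $g_\pm(\mu z)/\mu$, so that it is uniform in $\mu$. All polynomials are cut off smoothly away from the origin.

If $\mathbf g$ is a column of basis elements of $\mathcal P_-$, then $\mathbf g\circ\kappa=J\mathbf g+O(|z|^{n+1})$, where the matrix $J$ has spectral radius $e^{-\lambda_1}$. The remainder is $O(h)$ where $|z|=O(h^\eta)$. It follows from (8) that

$$T(\mathbf g)\tilde A=J\,\tilde A\,T(\mathbf g)+O(h^{1-2\eta}).$$

We iterate this, using $\|\tilde A\|\le1$ and $\sum_j\|J^j\|<\infty$, and argue in the same way with $\kappa^{-1}$ and $\mathcal P_+$. The result is

$$\|T(g_-)\tilde A^k\|+\|\tilde A^kT(g_+)\|\le Ck^Ce^{-\lambda_1k}+Ch^{1-2\eta}.\tag{12}$$

For $k=\lceil(1+\epsilon)L/2\lambda_1\rceil$ the right side is $o(\sqrt h)$.

Set $G_\pm=h^{-1/2}T(g_\pm)$. By (8),

$$[G_+,G_-]=i(1+E),\qquad E=T(\{g_+,g_-\}-1)+O(h).$$

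Here $\|[G_-,E]\|=O(\sqrt h)$. Also $\|\tilde AE\|=O(h^\eta)$, because the symbol of $E$ vanishes at the origin. For unit vectors $u,v$ put $\psi=\tilde A^ku$ and $\varphi=\tilde A^{\dagger k}v$. Then $G_-\psi$, $G_+\varphi$ and $E\varphi$ all tend to zero, uniformly in $u$ and $v$.

For fixed real $\beta$, differentiation with respect to $\beta$ gives

$$e^{i\beta G_-}G_+e^{-i\beta G_-}=G_++\beta+\beta E+o(1).$$

The vectors $\varphi_\beta=e^{-i\beta G_-}\varphi$ therefore satisfy $(G_+-\beta)\varphi_\beta\to0$. They have norm at most one and are asymptotically orthogonal for different $\beta$. On the other hand, $G_-\psi\to0$ implies $\langle\varphi_\beta|\psi\rangle=\langle\varphi|\psi\rangle+o(1)$. Summing over $\beta=1,\dots,p$, we obtain

$$p\,|\langle\varphi|\psi\rangle|\le\sqrt p+o(1).$$

Since $p$ is arbitrary and $\langle\varphi|\psi\rangle=\langle v|\tilde A^{2k}|u\rangle$, we conclude that $\|\tilde A^{2k}\|\to0$. In (11) the total time is $(1+\epsilon)L/\lambda_1+2\epsilon L+O(1)$. As $\epsilon$ is arbitrary, this proves (I).

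### 3.3 The number of long-lived states

For the remaining estimates let $t\le(1-\epsilon)L/\lambda_1$ and $\delta=h^{1/2-\epsilon/4}$. Consider an orbit and a pseudo-orbit of length $t$ which are within $O(\delta)$ at their midpoints. Suppose that one of them, $z_j$, stays in $B_{R+2}$. We claim that they remain within $o(1)$ of each other.

Use a norm in which $\|S^{\pm1}\|\le e^{\lambda_1+\epsilon'}$. Moving away from the midpoint, the separation $d_j$ obeys

$$d_{j\pm1}\le\left(e^{\lambda_1+\epsilon'}+C\|z_j\|+Cd_j\right)d_j+C\delta,$$

and $\sum_j\|z_j\|\le C$ by (10). Induction gives $d_j\le C\delta\,e^{(\lambda_1+2\epsilon')t/2}$. This tends to zero for small $\epsilon'$, because $\delta e^{\lambda_1t/2}\le h^{\epsilon/4}$.

Let $\Omega$ be the set of midpoints of pseudo-orbits which contribute to $A^t$, and let $\Omega'$ be its $2\delta$-neighbourhood. By the claim, $\Omega'$ consists of midpoints of true orbits staying in $B_{R+3}$. The volume lemma gives $|\Omega'|\le Ce^{-\Lambda t}$.

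By (L), the central factor $X$ in $A^t$ may be replaced by $X'=T(f1_\Omega)$. Let $\Pi$ project onto the eigenvectors of $W=T(1_{\Omega'})$ with eigenvalue greater than $1/2$. Then

$$\operatorname{rank}\Pi\le2\operatorname{Tr}W=2(2\pi h)^{-d}|\Omega'|\le CM^de^{-\Lambda t}.$$

The operator $(1-W)X'$ is negligible, and $\|(1-\Pi)X'\|\le2\|(1-W)X'\|$. We can therefore replace $X'$ by $\Pi X'$, which proves (II).

### 3.4 The construction of probe states

To prove (III) we average over time, as in [7–10]. We apply the average to a whole subspace of states which never return to their starting position.

Let $\Omega_t$ be the set of points which stay in $B_r$ at times $0,\dots,t$. A point of $\Omega_t\cap B_{r'}$ also has $j$ preimages in $B_r$, where $j\to\infty$ as $r'\to0$. Hence

$$|\Omega_t\cap B_{r'}|\le|\Omega_{t+j}|\le Ce^{-\Lambda j}|\Omega_t|.$$

We can thus fix $r'$ so that at least half of $\Omega_t$ lies outside $B_{r'}$, for all $t$.

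Cover $B_r\setminus B_{r'}$ by a fixed number of its subsets, each of diameter much smaller than $r'$. One of them, $\Sigma$, has $|\Sigma\cap\Omega_t|\ge ce^{-\Lambda t}$. No pseudo-orbit in $V$ of positive length both starts and ends within $o(1)$ of $\Sigma$. If one did, we could close it with an error much smaller than $r'$, contradicting the remark after (10).

Put $t_1=\lfloor t/2\rfloor$, and now let $W$ be the quantisation of the indicator function of $\kappa^{t_1}(\Sigma\cap\Omega_t)$. Let $\mathcal E$ be spanned by its eigenvectors with eigenvalue at least $h^{d+1}$. The other eigenvalues sum to at most $h^{d+1}\operatorname{rank}P+\operatorname{Tr}(1-P)W=O(h)$. Since $0\le W\le1$,

$$\dim\mathcal E\ge\operatorname{Tr}W-O(h)\ge cM^de^{-\Lambda t}.$$

Every unit vector $\varphi\in\mathcal E$ is $W$ applied to a vector of norm at most $h^{-d-1}$. It is therefore localised within $\delta$ of $\kappa^{t_1}(\Sigma\cap\Omega_t)$. By the claim in Section 3.3, the states

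$$\varphi_j=U^{j-t_1}\varphi,\qquad 0\le j\le t,$$

are localised within $o(1)$ of $B_r$, and $\varphi_0$ is localised within $o(1)$ of $\Sigma$.

Up to negligible errors we then have $P\varphi_j=\varphi_j$ and, for $j<t$, $A\varphi_j=\varphi_{j+1}$ and $A^\dagger\varphi_{j+1}=\varphi_j$. The no-return property makes $\langle\varphi_0'|A^k|\varphi_0\rangle$ negligible for all $\varphi,\varphi'\in\mathcal E$ and $1\le k\le M$. Longer times are controlled by (I). Together these relations give

$$\langle\varphi'_j|A^k|\varphi_l\rangle=\delta_{j,k+l}\langle\varphi'|\varphi\rangle+\text{negligible},\qquad k\ge0.$$

The map $\varphi\mapsto\chi=(t+1)^{-1/2}\sum_je^{i\theta j}\varphi_j$ is consequently an isometry into the range of $P$, up to negligible errors. To the same accuracy,

$$\langle\chi|C(\theta)|\chi\rangle=\|\varphi\|^2\sum_{|k|\le t}\left(1-\frac{|k|}{t+1}\right)=(t+1)\|\varphi\|^2.$$

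The minimax principle gives (III), and Result 1 is proved.

## 4 Scar states in one degree of freedom

The dependence on $\theta$ is hidden in the error term of (2). We now resolve it in the linear case with $d=1$.

### 4.1 The limiting matrix

Set $\hbar=1$ and choose canonical coordinates along the invariant manifolds. Then $U=e^{-i\rho H}$, with $H=(x\xi+\xi x)/2$. A constant phase, or a reflection in the map, only shifts $\theta$ within each parity block. After a dilation, the oscillator takes the form

$$K=\frac{x^2+\xi^2+2H\cos\alpha}{2\sin\alpha},\qquad0<\alpha<\pi.$$

Here $\alpha$ is the angle between the manifolds, and $\cot\alpha$ is the parameter $Q$ of [5].

We treat each parity $a=0,1$ separately and put $\nu=\tfrac14+\tfrac a2$. Let $P$ now retain the first $N$ oscillator states of this parity, so that $M=2N+O(1)$, and let $s_i$ denote the variances in this block. The hyperbolic stationary states

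$$e_\omega(x)=(4\pi)^{-1/2}(\operatorname{sgn}x)^a|x|^{-1/2+i\omega}$$

satisfy $He_\omega=\omega e_\omega$ and are normalised to $\delta(\omega-\omega')$. As in [5], Poisson summation gives

$$PC(\theta)P=\sum_{m\in\mathbb Z}|w_m\rangle\langle w_m|,\qquad w_m=\sqrt{2\pi/\rho}\;Pe_{2\tau_m},\qquad\tau_m=\frac{\theta+2\pi m}{2\rho},\tag{13}$$

where we take $|\theta|\le\pi$. The nonzero variances are thus the nonzero eigenvalues of the Gram matrix $D_{mn}=\langle w_m|w_n\rangle$.

Define

$$\ell=\log(2N\sin\alpha),\qquad\Phi(\tau)=\ell\tau-\arg\Gamma(\nu+i\tau),$$

and let $\Psi=\Gamma'/\Gamma$. We introduce the matrix

$$\mathcal D_{mn}=\frac{\sin\big(\Phi(\tau_m)-\Phi(\tau_n)\big)}{\pi(m-n)}\quad(m\ne n),\qquad\mathcal D_{mm}=\frac{\ell-\operatorname{Re}\Psi(\nu+i\tau_m)}{\rho}.\tag{14}$$

Its diagonal has the form of the known density of states at a barrier top [19], and decreases to $-\infty$ with $|\tau_m|$. Its off-diagonal part is half the difference of two unitary conjugates of $1/(i\pi(m-n))$, and so has norm at most one by Hilbert's inequality. Hence $\mathcal D$ has discrete eigenvalues $d_0\ge d_1\ge\cdots$, each within one unit of the corresponding ordered diagonal entry.

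Increasing $\ell$ by $\rho$ adds the identity to $\mathcal D$ and multiplies its entries by $(-1)^{m-n}$. It follows that $d_i-\ell/\rho$ is periodic in $\ell$ with period $\rho$, and that the matrix $\mathcal D-\ell/\rho$ has period $2\rho$.

**Result 2.** *For fixed $\rho>0$, $\alpha$ and $i$,*

$$s_i(\theta)=d_i(\theta,\ell)+o(1)\qquad(N\to\infty),\tag{15}$$

*uniformly in $\theta$. Along any sequence on which $\theta$ and $\ell\bmod2\rho$ converge, there is a subsequence on which the overlaps of the $i$-th scar state with the vectors $w_m/\|w_m\|$, suitably phased, tend to the components of a unit eigenvector of (14).*

### 4.2 Convergence of the Gram matrix

Appendix A shows that, with suitable phases for the $w_m$,

$$D_{mn}=\mathcal D_{mn}+O(\log N/N)\tag{16}$$

for fixed $m$ and $n$. To control large indices, Appendix B establishes that

$$\|D-\operatorname{diag}D\|\le C,\qquad D_{mm}\le\frac1\rho\log_+\frac N{1+|m|}+C,\tag{17}$$

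uniformly in $N$, $m$ and $\theta$.

Split $D-\ell/\rho$ into a central block $|m|\le m_0$ and a tail. For $N>m_0$, (17) bounds the tail block above by $-Z$, where $Z=\rho^{-1}\log m_0-C$. It also bounds the coupling between the blocks by $C$. The coupling is then dominated, as a quadratic form, by $2C^2/Z$ on the central block plus $Z/2$ on the tail.

By (16) and interlacing, the $i$-th eigenvalue of the central block is bounded below, independently of $m_0\ge i$, once $N$ is large. The minimax principle now shows that it differs from $s_i-\ell/\rho$ by $O(1/Z)$. The eigenvalue equation shows that the tail of the corresponding unit eigenvector of $D$ has norm $O(1/Z)$.

The same estimates hold for $\mathcal D$. Letting first $N$ and then $m_0$ tend to infinity, we obtain (15) and the convergence of eigenvectors along subsequences. Finally, if $Dc=s_ic$ with $\|c\|=1$, the scar state is $\chi_i=s_i^{-1/2}\sum_mc_mw_m$. Therefore

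$$\frac{\langle w_m|\chi_i\rangle}{\|w_m\|}=\left(\frac{s_i}{D_{mm}}\right)^{1/2}c_m=c_m+o(1),$$

which completes the proof.

Equation (15) also holds for the Fermi truncation $(1+e^{\beta(k-M)})^{-1}$ of [5] with fixed $\beta$. Up to exponentially small weights it lies between the sharp truncations at $M\pm\sqrt M$. The variances are monotone in the truncation, and $d_i$ is uniformly continuous in $\ell$.

### 4.3 The scarred and antiscarred regions

At $\theta=0$ the largest diagonal entry in the even block has $m=0$. Its distance from the next is

$$g=\rho^{-1}\left[\operatorname{Re}\Psi(\tfrac14+i\pi/\rho)-\Psi(\tfrac14)\right].$$

The off-diagonal part of its column has squared norm at most $\sum_{n\ne0}(\pi n)^{-2}=1/3$. If $g>1$, eliminating the other components gives

$$s_0(0)=\frac1\rho\left[\log(M\sin\alpha)+\gamma_E+\frac\pi2+3\log2\right]+r(\ell)+o(1),\qquad0\le r\le\frac1{3(g-1)},\tag{18}$$

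where $\gamma_E$ is Euler's constant. This supplies the constant in (1), the dependence on the basis and an error bound at finite $\rho$. For the value $\rho=0.6$ used in [5] we have $g\approx9.8$, so $r<0.04$.

At $\theta=\pi$ the entries $m=0$ and $m=-1$ are equal. For small $\rho$ they are separated from the rest by approximately $(\log3)/\rho$. Diagonalising this two-by-two block, and using that $\Phi$ is odd, we find

$$s_{0,1}(\pi)=\frac{\ell-\operatorname{Re}\Psi(\nu+i\pi/2\rho)}\rho\pm\frac1\pi\left|\sin2\Phi\!\left(\frac\pi{2\rho}\right)\right|+O(\rho)+o(1).\tag{19}$$

The two variances are split by an amount which oscillates with $\log M$. In particular, for small $\rho$, the difference $s_0(\pi)-\rho^{-1}\log M$ has no limit.

We can also settle whether a scar state tends to a single hyperbolic state. By Result 2 this would require a coordinate vector to be an eigenvector of (14). All the differences $\Phi(\tau_n)-\Phi(\tau_m)$ would then be multiples of $\pi$, and so would all second differences of $\Phi(\tau_n)$. But $\Phi''(\tau)\sim-1/\tau$, so for large $n$ these second differences are nonzero and tend to zero.

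The identification proposed in [5] therefore fails for the sharp truncation, for every $\rho$, $\theta$, $\alpha$ and $i$. The normalised vectors $w_m$ do become orthogonal, with overlaps of order $1/\log M$. The relative differences between their norms are of the same order, however, so the mixing persists.

## 5 Conclusion

We have determined the scar variances of a hyperbolic periodic orbit to leading order, for every index and eigenangle, without linearising the dynamics or restricting the dimension. The greatest enhancement over RMT is $(\log M)/\lambda_1$, and the remaining variances follow the classical distribution of escape times. In the linear problem with one degree of freedom, the matrix (14) gives the leading variances and scar states with vanishing error.

These results concern the envelope matrix, which is the exact covariance (4) once the phase acquired away from the orbit is averaged. They do not describe the additional fluctuations caused by returning orbits in a single map, and they do not prove the Gaussian hypothesis. If that hypothesis is adopted, they supply the widths in the product distribution of [5].

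## A Appendix: Overlaps of oscillator and hyperbolic states

We derive (16), using the known relation between Meixner–Pollaczek polynomials and Mellin transforms of Laguerre functions [20]. With $y=x^2\sin\alpha$ and $Q=\cot\alpha$, the oscillator states of parity $a$ are

$$\phi_n(x)=(\sin\alpha)^{1/4}\sqrt{\frac{n!}{\Gamma(n+2\nu)}}\,(\operatorname{sgn}x)^ay^{a/2}L_n^{2\nu-1}(y)\,e^{-(1+iQ)y/2}.$$

Hence

$$\langle\phi_n|e_{2\tau}\rangle=\frac{(\sin\alpha)^{-i\tau}}{\sqrt{4\pi}}\sqrt{\frac{n!}{\Gamma(n+2\nu)}}\,I_n,\qquad I_n=\int_0^\infty y^{\nu+i\tau-1}L_n^{2\nu-1}(y)\,e^{-(1-iQ)y/2}\,dy.$$

The Laguerre generating function gives

$$\sum_nI_n(ue^{i\alpha})^n=\Gamma(\nu+i\tau)\left(\frac{1-iQ}2\right)^{-\nu-i\tau}(1-ue^{i\alpha})^{-\nu+i\tau}(1-ue^{-i\alpha})^{-\nu-i\tau}.$$

The last two factors generate the Meixner–Pollaczek polynomials $P_n^{(\nu)}(\tau;\alpha)$ [21]. Apart from a phase depending only on $n$ and one depending only on $\tau$, the overlap is thus $p_n(\tau)/\sqrt2$, where

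$$p_n(\tau)=\frac{(2\sin\alpha)^\nu}{\sqrt{2\pi}}\,e^{(\alpha-\pi/2)\tau}\,|\Gamma(\nu+i\tau)|\sqrt{\frac{n!}{\Gamma(n+2\nu)}}\,P_n^{(\nu)}(\tau;\alpha).$$

These orthonormal functions obey a three-term recurrence with off-diagonal coefficients $b_n=\sqrt{n(n+2\nu-1)}/(2\sin\alpha)$. The Christoffel–Darboux formula gives exactly

$$D_{mn}=\frac{\pi b_N}\rho\,\frac{p_N(\tau_m)p_{N-1}(\tau_n)-p_{N-1}(\tau_m)p_N(\tau_n)}{\tau_m-\tau_n},\tag{20}$$

with the confluent form on the diagonal.

Darboux's method, applied at the singularities $u=e^{\pm i\alpha}$, gives

$$p_n(\tau)=\sqrt{\frac2{\pi n}}\left[\cos\Big(\tau\log(2n\sin\alpha)-\arg\Gamma(\nu+i\tau)-n\alpha+\nu(\tfrac\pi2-\alpha)\Big)+O(1/n)\right].$$

This is uniform for bounded $\operatorname{Re}\tau$ and $|\operatorname{Im}\tau|\le1/\log n$. By Cauchy's estimate it can be differentiated, with error $O(\log n/n)$ inside the brackets. We substitute it into (20) and use

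$$\cos v\cos(v'+\alpha)-\cos(v+\alpha)\cos v'=\sin\alpha\,\sin(v-v'),$$

together with $\tau_m-\tau_n=\pi(m-n)/\rho$. This yields (16).

## B Appendix: Uniform bounds on the Gram matrix

We prove (17). For an operator $F$ write $D[F]_{mn}=(2\pi/\rho)\langle e_{2\tau_m}|F|e_{2\tau_n}\rangle$, so that $D=D[P]$. Put

$$k=\frac K{2N},\qquad F=\frac1{1+k},\qquad W=\frac k{(1+k)^2},\qquad\tilde x=\frac x{\sqrt N},\qquad\tilde\xi=\frac\xi{\sqrt N}.$$

In the chosen parity block $P$ projects onto $k<1$, so $|P-F|\le2W$.

We first show that $\|D[W]\|\le C$. Since $K$ is comparable with $x^2+\xi^2$,

$$\|W^{1/2}\psi\|\le C\big(\|\tilde xF\psi\|+\|\tilde\xi F\psi\|\big).$$

Write

$$\tilde xF=F(1+\tilde x^2)\,\frac{\tilde x}{1+\tilde x^2}-F[\tilde x,k]F.$$

The operator $F(1+\tilde x^2)$ is uniformly bounded. The commutator is $1/N$ times a linear combination of $\tilde x$ and $\tilde\xi$, so the last term contributes at most $(C/N)\|W^{1/2}\psi\|$. We treat $\tilde\xi$ in the same way and absorb these small terms. For large $N$ this gives

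$$W\le C\left[\frac{\tilde x^2}{(1+\tilde x^2)^2}+\frac{\tilde\xi^2}{(1+\tilde\xi^2)^2}\right].\tag{21}$$

The inequality extends to finite combinations $v=\sqrt{2\pi/\rho}\sum c_me_{2\tau_m}$. To see this, replace each hyperbolic state by a narrow superposition in $\omega$, and use Fatou's lemma on the left and dominated convergence on the right.

With $|x|=e^\sigma$, the expectation in $v$ of the first term in the brackets is

$$\frac1\rho\int\frac{e^{2\sigma}/N}{(1+e^{2\sigma}/N)^2}\,\Big|\sum_mc_me^{2\pi im\sigma/\rho}\Big|^2d\sigma\le C\sum_m|c_m|^2.$$

Here we have used that the second factor has period $\rho$, while the translates of the first have a bounded sum. The momentum term is the same, because $e_\omega$ has the form of $e_{-\omega}$ in the momentum representation, up to a phase. Thus $\|D[W]\|\le C$, and it suffices to prove (17) for $D[F]$.

In the oscillator basis $H$ is tridiagonal with entries $O(n)$. It follows that $\pm i[H,F]\le CW$, so $D[i[H,F]]$ is bounded. For $m\ne n$,

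$$D[F]_{mn}=\frac{\rho}{2\pi i\,(m-n)}\,D\big[i[H,F]\big]_{mn}.$$

The boundary terms in this identity vanish because $p_j=O(j^{-1/2})$ at fixed $\tau$. Dividing the off-diagonal entries by $m-n$, and deleting the diagonal, amounts to averaging conjugates by $\operatorname{diag}(e^{imt})$ against a bounded sawtooth function of $t$. This operation is bounded in operator norm, which proves the first part of (17).

For the second part, suppose that $e_\omega=v_0+\tilde xv_1+\tilde\xi v_2$ with each $v_j\in L^2$. Since $1+k\ge1+c\tilde x^2+c\tilde\xi^2$, the Cauchy–Schwarz inequality gives

$$\langle e_\omega|F|e_\omega\rangle\le\|v_0\|^2+C\|v_1\|^2+C\|v_2\|^2.$$

Let $x_0=\min\{(1+|\omega|)/\sqrt N,\sqrt N\}$. Let $f_0$ be a fixed smooth cutoff, scaled to equal one for $|x|\le x_0$ and zero for $|x|\ge2x_0$. Choose

$$v_2=\frac{i\sqrt N\,xf_0\,e_\omega}{\tfrac12+i\omega}.$$

Then $\|v_2\|\le C$, and $e_\omega-\tilde\xi v_2$ vanishes for $|x|\le x_0$ and equals $e_\omega$ for $|x|\ge2x_0$. Between these points it is $O(|x|^{-1/2})$. Take $\tilde xv_1$ to be its part in $|x|>2\sqrt N$, and $v_0$ to be the remainder. Direct integration gives $\|v_1\|\le C$ and

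$$\|v_0\|^2=\frac1{2\pi}\log_+\frac N{1+|\omega|}+O(1).$$

Setting $\omega=2\tau_m$ and multiplying by $2\pi/\rho$ completes the proof of (17).
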